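\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Generic locally free modules over affine GLS algebras]{A short proof of the generic classification of locally free modules over affine GLS algebras}
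\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $H$ be a Gei\ss-Leclerc-Schr\"oer algebra of affine type with minimal symmetrizer over an algebraically closed field of characteristic $0$. Pfeifer proved that a generic locally free $H$-module decomposes into a $\tau$-rigid module and members of a single $\bP^1$-family of semistable modules. We give a short proof which treats all affine types and all orientations at once. It combines a dimension count for submodules with the positivity of a Tits form defined on all modules, locally free or not. It uses no species, no unfolding and no classification of rigid modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gei\ss-Leclerc-Schr\"oer (GLS) attach in \cite{GLS17} a finite-dimensional algebra $H=H(C,D,\Omega)$ to a generalized Cartan matrix $C$, a symmetrizer $D$ and an acyclic orientation $\Omega$. The locally free $H$-modules resemble representations of a quiver. For instance, their rank vectors have canonical decompositions \cite{GLS18} in the sense of Kac \cite{Kac82}. For affine $C$ and minimal $D$, Pfeifer \cite{Pfe23} determined these decompositions together with the generic modules, although $H$ is usually wild. Later work on affine GLS algebras concerns stable tubes \cite{LS24}, generic bases of cluster algebras \cite{MS24} and the representation-tame cases \cite{DLLR26}.

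\bigskip

The only earlier proof of Pfeifer's theorem known to us is the original one, and it has three parts. First, a family of bricks is constructed by reduction to four algebras with two vertices, with computations in the individual affine types. Second, the regular $\tau$-rigid modules are shown to be orthogonal to almost all of these bricks. This uses the comparison of $H$ with a species over $K((\epsilon))$ from \cite{GLS20} and the tubes of Dlab-Ringel \cite{DR76}. Third, the decomposition of a rank vector is obtained from an unfolded quiver by Galois descent.

The obstacle to a direct argument is that kernels and images of maps between locally free modules need not be locally free. Our observation is that the Tits form stays non-negative on such modules, and is even strictly positive on every module which is not locally free. With this in hand, a single lemma on submodules of generic modules replaces all three parts.

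\subsection{Conventions}

The field $K$ is algebraically closed of characteristic $0$. Modules are finite-dimensional left modules, and $M^*=\Hom_K(M,K)$. A module $M$ is a \emph{brick} if $\End_H(M)=K$, \emph{rigid} if $\Ext^1_H(M,M)=0$, and \emph{$\tau$-rigid} if $\Hom_H(M,\tau M)=0$, where $\tau$ is the Auslander-Reiten translation. Every $\tau$-rigid module is rigid.

The group $\GL(d)$ acts on the variety $\Rep(H,d)$ of modules with dimension vector $d$, with orbits $\cO(M)$. For subsets $\mathcal X,\mathcal Y$ of such varieties, $\mathcal X\oplus\mathcal Y$ is the set of all points isomorphic to some $X\oplus Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$, and $\mathcal X^m$ is the $m$-fold sum. For $v\in\bN^n$, the locally free modules with rank vector $v$ form an irreducible open subset of $\Rep(H,Dv)$ \cite[Proposition 3.1]{GLS18}. Its closure is denoted by $\cZ(v)$.

Let $\theta$ be a linear form on dimension vectors. Following King \cite{Kin94}, a module $M\neq0$ with $\theta(M)=0$ is \emph{$\theta$-semistable} if $\theta(U)\leq0$ for all submodules $0\neq U\subsetneq M$, and \emph{$\theta$-stable} if these inequalities are strict. A non-zero map between $\theta$-stable modules is an isomorphism, so they are bricks. ``Almost all'' means all but finitely many.

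\subsection{The generic classification}

Let $C$ be connected and affine with primitive null root $\eta$, and let $\partial=\langle\eta,-\rangle_H$ be the defect (see Section \ref{sec:affine}). We prove the Main Theorem of \cite{Pfe23}.

\begin{theorem}[Pfeifer]\label{thm:main}
Let $H=H(C,D,\Omega)$, where $C$ is connected and affine and $D$ is minimal. There is a $\bP^1$-family of locally free $\partial$-semistable modules $V_\lambda$, almost all of them $\partial$-stable, such that
\[
    \cZ(\eta)=\overline{\bigcup_{\lambda\in\bP^1}\cO(V_\lambda)}.
\]
For each $v\in\bN^n$ there is exactly one pair $(m,w)\in\bN\times\bN^n$ such that
\[
    \cZ(v)=\overline{\cZ(\eta)^m\oplus\cZ(w)}
    \qquad\text{and}\qquad
    \cZ(w)=\overline{\cO(W)}\ \text{ for a $\tau$-rigid module $W$.}
\]
\end{theorem}

Our family is an algebraic pencil through two general modules. We do not reproduce the normal forms of \cite{Pfe23}, but the density statement is proved for every infinite family of locally free bricks with rank vector $\eta$, so it covers Pfeifer's family too. The further properties listed in \cite[Section 1.5]{Pfe23} are recovered in Section \ref{sec:complements}.

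\subsection{Strategy and sources}

Lemma \ref{lem:sub} bounds the locus of modules having a submodule of given Jordan type, and Lemma \ref{lem:positive} is the positivity statement. Together they show that the general module with rank vector $\eta$ is stable, and that the non-semistable ones have codimension at least $2$. This gives the pencil. Now let $M$ be generic and not rigid, and take a minimal submodule $U$ with $\Ext^1_H(U,M)\neq0$. It is a brick, and the same two lemmas force it to be locally free with rank vector $\eta$. This lets us split off $\cZ(\eta)$ and conclude by induction.

Lemma \ref{lem:sub} adapts Schofield's argument for quivers \cite[Section 3]{Sch92} to submodules which need not be locally free. The search for a brick with self-extensions is modelled on a lemma of Ringel, see \cite[\S2]{CB92}. Evaluating a Tits form on the columns of partitions is familiar from Hua's formula \cite{Hua00}, and a related estimate for bricks in type $\widetilde{BC}_1$ appears in \cite[Section 4.2]{Pfe23}. Section \ref{sec:prelim} is standard. No result of \cite{Pfe23} is used.

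\section{Preliminaries}\label{sec:prelim}

In this section and the next, $C=(c_{ij})$ is any generalized Cartan matrix of size $n$ with symmetrizer $D=\operatorname{diag}(c_1,\dots,c_n)$ and acyclic orientation $\Omega$.

\subsection{GLS algebras}

Let $Q$ be the quiver with vertices $1,\dots,n$ which has, whenever $c_{ij}<0$, exactly $\gcd(|c_{ij}|,|c_{ji}|)$ arrows between $i$ and $j$, directed by $\Omega$. Number the vertices so that $i<j$ for each arrow $a\colon i\to j$, and put $k_a=\gcd(c_i,c_j)$. The algebra $H$ is obtained from $Q$ by adding a loop $\varepsilon_i$ at each vertex and imposing the relations
\[
    \varepsilon_i^{c_i}=0,\qquad \varepsilon_j^{c_j/k_a}\,a=a\,\varepsilon_i^{c_i/k_a}\quad\text{for } a\colon i\to j \text{ in } Q.
\]
Set $H_i=K[\varepsilon_i]/(\varepsilon_i^{c_i})$ and $S=\prod_iH_i$. For $a\colon i\to j$, embed $H_a=K[\varepsilon_a]/(\varepsilon_a^{k_a})$ in $H_i$ by $\varepsilon_a\mapsto\varepsilon_i^{c_i/k_a}$, and likewise in $H_j$. These rings are self-injective, and $H_i$, $H_j$ are free over $H_a$ of ranks $c_i/k_a$, $c_j/k_a$. An $H$-module is thus an $S$-module $M=\bigoplus_iM_i$ with an $H_a$-linear map $M_a\colon M_i\to M_j$ for each arrow $a\colon i\to j$ of $Q$.

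An $S$-module or $H$-module is \emph{locally free} with \emph{rank vector} $v$ if it is isomorphic over $S$ to $F(v)=\bigoplus_iH_i^{v_i}$. A locally free $H$-module $M$ has projective and injective dimension at most $1$ \cite[Theorem 1.2]{GLS17}. Hence the Auslander-Reiten formula \cite[IV.2.14]{ASS06} reads
\begin{equation}\label{eq:ar}
    \Hom_H(N,\tau M)\cong\Ext^1_H(M,N)^*\qquad\text{for all $H$-modules $N$.}
\end{equation}
The Ringel form and the Tits form on $\bQ^n$ are
\[
    \langle u,v\rangle=\sum_ic_iu_iv_i-\sum_{a\colon i\to j}\frac{c_ic_j}{k_a}u_iv_j,
    \qquad q(v)=\langle v,v\rangle=\tfrac12\,v^{T}DCv.
\]

\subsection{The standard complex}

For $S$-modules $X,Y$ put
\[
    A^0(X,Y)=\bigoplus_i\Hom_{H_i}(X_i,Y_i),\qquad
    A^1(X,Y)=\bigoplus_{a\colon i\to j}\Hom_{H_a}(X_i,Y_j)
\]
and $\chi(X,Y)=\dim A^0(X,Y)-\dim A^1(X,Y)$. For a module $Z$ over a truncated polynomial ring $\Lambda$, both $\Hom_\Lambda(\Lambda,Z)$ and $\Hom_\Lambda(Z,\Lambda)$ have dimension $\dim Z$. Therefore
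\begin{equation}\label{eq:chi}
    \chi(F(v),X)=\langle v,D^{-1}\dimv X\rangle,\qquad
    \chi(X,F(v))=\langle D^{-1}\dimv X,v\rangle.
\end{equation}
For $H$-modules $M,N$ consider, as in \cite{Rin76}, the map
\[
    d_{M,N}\colon A^0(M,N)\to A^1(M,N),\qquad f\mapsto(f_jM_a-N_af_i)_{a\colon i\to j}.
\]
Its kernel is $\Hom_H(M,N)$. Writing $E(M,N)$ for its cokernel, we get
\begin{equation}\label{eq:euler}
    \chi(M,N)=\dim\Hom_H(M,N)-\dim E(M,N).
\end{equation}
An element $x\in A^1(M,N)$ defines an extension of $M$ by $N$ in which $a$ acts by
$\left(\begin{smallmatrix}N_a&x_a\\0&M_a\end{smallmatrix}\right)$.
This identifies $E(M,N)$ functorially with the space of extension classes that split over $S$. Locally free modules are projective and injective over $S$, so
\begin{equation}\label{eq:ext}
    E(M,N)=\Ext^1_H(M,N)\qquad\text{if $M$ or $N$ is locally free.}
\end{equation}

\subsection{Varieties of locally free modules}

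The $H$-module structures on $F=F(v)$ form the vector space $R(v)=A^1(F,F)$, compare \cite[Section 3.1]{GLS18}. The group $G(v)=\Aut_S(F)$ is open in $A^0(F,F)$ and acts on $R(v)$ by conjugation. Its orbits are the isomorphism classes, and the differential of $g\mapsto g\cdot M$ at $1$ is $d_{M,M}$. We regard $R(v)$ as a subvariety of $\Rep(H,Dv)$. Then $\GL(Dv)\cdot R(v)$ is the locally free locus, so the $\GL(Dv)$-orbits through a dense subset of $R(v)$ have dense union in $\cZ(v)$.

The first part of the next lemma is a special case of \cite[Theorem 1.2]{CBS02}.

\begin{lemma}\label{lem:sum}
Let $M_1,\dots,M_m,W$ be locally free with rank vectors $v_1,\dots,v_m,w$.
\begin{enumerate}[label=(\roman*)]
    \item If $\Ext^1_H(M_k,M_l)=0$ for all $k\neq l$, then $\cZ(\sum_kv_k)=\overline{\bigoplus_k\cZ(v_k)}$.
    \item If $W$ is rigid, then $W$ is $\tau$-rigid and $\cZ(w)=\overline{\cO(W)}$.
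\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v=\sum_k v_k$, and map $G(v)\times\prod_kR(v_k)$ to $R(v)$ by $(g,(X_k))\mapsto g\cdot\bigoplus_kX_k$. The image of the differential at $(1,(M_k))$ contains the diagonal blocks $A^1(M_k,M_k)$ and the blocks $\im d_{M_k,M_l}=A^1(M_k,M_l)$ for $k\neq l$. So the differential is onto and the map is dominant. This gives ``$\subseteq$'', and ``$\supseteq$'' holds by continuity.

(ii) The orbit map is dominant because $d_{W,W}$ is onto, and $W$ is $\tau$-rigid by \eqref{eq:ar}.
\end{proof}

\section{Submodules of generic representations}

Fix $v\in\bN^n$ and write $F,R,G$ for $F(v),R(v),G(v)$. For an $S$-submodule $T\subseteq F$, let $R_T\subseteq R$ be the set of modules having an $H$-submodule which is isomorphic to $T$ over $S$. There are only finitely many such sets, since an $S$-module is determined by the Jordan types of the $\varepsilon_i$.

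\begin{lemma}\label{lem:sub}
With this notation the following hold.
\begin{enumerate}[label=(\roman*)]
    \item The codimension of $\overline{R_T}$ in $R$ is at least $\chi(T,T)-\chi(T,F)$.
    \item There is a dense open subset $R^\circ\subseteq R$ such that, for all $M\in R^\circ$ and all $H$-submodules $U\subseteq M$, the natural map $E(U,U)\to E(U,M)=\Ext^1_H(U,M)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
The $S$-module $F$ is injective. An isomorphism between two of its submodules extends to their injective envelopes in $F$, and then to an automorphism of $F$ by Krull-Schmidt. So isomorphic $S$-submodules of $F$ are $G$-conjugate. For $p=0,1$ let $A^p_T\subseteq A^p(F,F)$ be the subspace of tuples which map $T$ into $T$. Then $R_T$ is the image of
\[
    \mu_T\colon G\times A^1_T\to R,\qquad(g,x)\mapsto g\cdot x.
\]

(i) Each $F_j$ is injective over $H_j$ and over the subrings $H_a$. Hence restriction $A^p(F,F)\to A^p(T,F)$ is onto. As $A^p_T$ is the preimage of $A^p(T,T)$, we obtain
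\[
    \codim A^p_T=\dim A^p(T,F)-\dim A^p(T,T).
\]
The group $G\cap A^0_T$ has dimension $\dim A^0_T$ and acts freely on the fibres of $\mu_T$ by $h(g,x)=(gh^{-1},h\cdot x)$. Thus $\dim\overline{R_T}\leq\dim G+\dim A^1_T-\dim A^0_T$, that is,
\[
    \codim\overline{R_T}\geq\codim A^1_T-\codim A^0_T=\chi(T,T)-\chi(T,F).
\]

(ii) The source of $\mu_T$ is smooth and $K$ has characteristic $0$. By generic smoothness \cite[III.10.7]{Har77}, there is a dense open subset of $R$ such that the differential of $\mu_T$ is onto at every point of its (possibly empty) preimage. Replacing $T$ by a conjugate changes $\mu_T$ only by an isomorphism of the source. As there are finitely many conjugacy classes, one dense open set $R^\circ$ works for all $T$.

Let $M\in R^\circ$ and $U\subseteq M$. Then $(1,M)\in\mu_U^{-1}(R^\circ)$, and surjectivity of the differential at this point says
\[
    A^1(M,M)=\im d_{M,M}+A^1_U.
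\]
Restriction to $U$ is onto and commutes with $d$. Hence $A^1(U,M)=\im d_{U,M}+A^1(U,U)$, which is the claim.
\end{proof}

\section{Affine GLS algebras}\label{sec:affine}

From here on $C$ is connected and affine, and $D$ is minimal. We use these hypotheses only through the following facts, see \cite[Chapter 4]{Kac90} for the first:
\begin{itemize}
    \item $q$ is positive semidefinite, its zeros in $\bZ^n$ are the multiples of $\eta$, and all $\eta_i>0$;
    \item $\gcd(c_1,\dots,c_n)=1$.
\end{itemize}
In particular $\langle\eta,u\rangle=-\langle u,\eta\rangle$ for all $u$. The \emph{defect} of an $S$-module or $H$-module $X$ is $\partial(X)=\langle\eta,D^{-1}\dimv X\rangle$. By \eqref{eq:chi},
\begin{equation}\label{eq:defect}
    \partial(X)=\chi(F(\eta),X)=-\chi(X,F(\eta))\in\bZ.
\end{equation}
By \eqref{eq:euler} and \eqref{eq:ext}, this is the Euler pairing $\langle V,X\rangle_H=\dim\Hom_H(V,X)-\dim\Ext^1_H(V,X)$ for any $V\in R(\eta)$. Stability always refers to $\partial$. Since $q(\eta)=0$, stable modules $V\not\cong V'$ in $R(\eta)$ satisfy
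\begin{equation}\label{eq:stable}
    \Ext^1_H(V,V)\cong K,\qquad\Ext^1_H(V,V')=0.
\end{equation}

\subsection{Positivity of the Tits form}

\begin{lemma}\label{lem:positive}
Let $X$ be an $S$-module with $\chi(X,X)\leq0$. Then $X$ is locally free with rank vector in $\bN\eta$.
\end{lemma}

\begin{proof}
For a module $Y$ over $K[\varepsilon]/(\varepsilon^k)$ let $\ell_s(Y)=\dim\varepsilon^sY/\varepsilon^{s+1}Y$, the number of Jordan blocks of size greater than $s$. The homomorphisms between blocks of sizes $b$ and $b'$ form a space of dimension $\min(b,b')$. Therefore
\begin{equation}\label{eq:jordan}
    \dim\Hom(Y,Y')=\sum_{s=0}^{k-1}\ell_s(Y)\,\ell_s(Y').
\end{equation}
Define a step function $r\colon[0,1)\to\bN^n$ by $r_i(t)=\ell_{\lfloor c_it\rfloor}(X_i)$, computed over $H_i$. Each $r_i$ is non-increasing, and \eqref{eq:jordan} gives
\[
    \dim\End_{H_i}(X_i)=c_i\int_0^1r_i^2.
\]
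Let $a\colon i\to j$ be an arrow, and put $k=k_a$ and $I_s=[\frac sk,\frac{s+1}k)$. As $\varepsilon_a$ acts on $X_i$ by $\varepsilon_i^{c_i/k}$, we have $\dim\varepsilon_a^sX_i/\varepsilon_a^{s+1}X_i=c_i\int_{I_s}r_i$, and likewise for $j$. So \eqref{eq:jordan} gives
\[
    \dim\Hom_{H_a}(X_i,X_j)=c_ic_j\sum_{s=0}^{k-1}\int_{I_s}r_i\int_{I_s}r_j
    \ \leq\ \frac{c_ic_j}{k}\int_0^1r_ir_j.
\]
The last step is Chebyshev's inequality: integrate $(r_i(t)-r_i(t'))(r_j(t)-r_j(t'))\geq0$ over $I_s\times I_s$. Summing over vertices and arrows, we find
\[
    \chi(X,X)\geq\int_0^1q(r(t))\,dt.
\]
The hypothesis now forces $r(t)\in\bN\eta$ for all $t$. Suppose that $r$ jumps at some $t\in(0,1)$. Since all $\eta_i>0$, every $r_i$ jumps at $t$, so $c_it\in\bZ$ for all $i$. This contradicts $\gcd(c_1,\dots,c_n)=1$. Hence $r$ is constant, which means that $X\cong F(r(0))$.
\end{proof}

\subsection{A pencil of $\partial$-semistable modules}

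In this subsection $F,R,G$ stand for $F(\eta),R(\eta),G(\eta)$. We have $\dim G=\dim R$ because $q(\eta)=0$. So the orbit closure of a brick is a hypersurface in $R$. Distinct orbits have distinct closures, hence
\begin{equation}\label{eq:finite}
    \text{a proper closed subset of $R$ contains only finitely many orbits of bricks.}
\end{equation}
Thus the orbits of any infinite family of pairwise non-isomorphic bricks in $R$ have dense union in $\cZ(\eta)$.

For $t\in K$ and $x\in R$ define $t*x\in R$ by $(t*x)_a=t^{j-i}x_a$ for $a\colon i\to j$. Then $0*x=0$, and for $t\neq0$ this is the action of $(t^i\operatorname{id}_{F_i})_i\in G$. Given $x,y\in R$, the module
\[
    V_{(s:t)}=s*x+t*y\ \in R
\]
therefore depends, up to isomorphism, only on the point $(s:t)\in\bP^1$.

\begin{proposition}\label{prop:pencil}
For $(x,y)$ in a dense open subset of $R\times R$ the following hold.
\begin{enumerate}[label=(\roman*)]
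    \item All $V_\lambda$ are semistable, and almost all are stable.
    \item A stable module is isomorphic to $V_\lambda$ for only finitely many $\lambda$.
    \item $\cZ(\eta)=\overline{\bigcup_{\lambda\in\bP^1}\cO(V_\lambda)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\neq T\subsetneq F$ be an $S$-submodule. Then $\chi(T,T)\geq1$ by Lemma \ref{lem:positive}. So Lemma \ref{lem:sub}(i) and \eqref{eq:defect} yield
\[
    \codim\overline{R_T}\geq1+\partial(T).
\]
For $p=1,2$ let $\cB_p$ be the union of those $\overline{R_T}$ with $0\neq T\subsetneq F$ and $\partial(T)\geq p-1$. It is closed, $G$-invariant and of codimension at least $p$. Modules outside $\cB_1$ are stable, and modules outside $\cB_2$ are semistable.

The pairs $(x,y)$ with $x+t*y\in\cB_2$ for some $t\in K$ form the image of $K\times\cB_2\times R$ under $(t,b,y)\mapsto(b-t*y,y)$. The pairs with $x\cong y$ form the image of $(G/K^\times)\times R$. Both sources have dimension less than $2\dim R$. Choose $(x,y)$ outside the closures of these two images and with $x,y\notin\cB_1$.

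Then all $V_{(1:t)}$ are semistable, and $V_{(1:0)}=x$ and $V_{(0:1)}=y$ are stable. The condition $V_\lambda\in\cB_1$ defines a proper closed, hence finite, subset of $\bP^1$. This proves (i). For stable $V$, the condition $\Hom_H(V,V_\lambda)\neq0$ is closed in $\lambda$ and fails at $(1:0)$ or at $(0:1)$. This proves (ii). By (i) and (ii) the pencil contains infinitely many pairwise non-isomorphic stable modules, so (iii) follows from \eqref{eq:finite}.
\end{proof}

\begin{corollary}\label{cor:brick}
A brick $U$ with $E(U,U)\neq0$ is locally free with rank vector $\eta$.
\end{corollary}

\begin{proof}
We have $\chi(U,U)\leq0$ by \eqref{eq:euler}. By Lemma \ref{lem:positive}, $U$ is locally free with rank vector $m\eta$ for some $m\geq1$. Choose $m$ pairwise non-isomorphic stable modules in the pencil. By \eqref{eq:stable} and Lemma \ref{lem:sum}(i) we get $\cZ(m\eta)=\overline{\cZ(\eta)^m}$. The closed condition $\dim\End_H(-)\geq m$ therefore holds on all of $\cZ(m\eta)$. As $U$ is a brick, $m=1$.
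\end{proof}

\subsection{Generic decomposition}

\begin{proposition}\label{prop:split}
Suppose that $R(v)$ contains no rigid module. Then $v-\eta\in\bN^n$ and
$\cZ(v)=\overline{\cZ(\eta)\oplus\cZ(v-\eta)}$.
\end{proposition}

\begin{proof}
Take $M\in R(v)^\circ$ as in Lemma \ref{lem:sub}(ii). Since $M$ is not rigid, we can choose a submodule $U\subseteq M$ which is minimal with $\Ext^1_H(U,M)\neq0$. If $f\in\End_H(U)$ were neither zero nor invertible, then $\ker f$ and $\im f$ would both be proper submodules of $U$. The outer terms of the exact sequence
\[
    \Ext^1_H(\im f,M)\to\Ext^1_H(U,M)\to\Ext^1_H(\ker f,M)
\]
would vanish, which is impossible. So $U$ is a brick.

By the choice of $M$, the map $E(U,U)\to\Ext^1_H(U,M)$ is onto. Thus $E(U,U)\neq0$, and $U$ is locally free with rank vector $\eta$ by Corollary \ref{cor:brick}. In particular $U$ is a summand of $M$ over $S$, so $M/U$ is locally free with rank vector $v-\eta$. As $U$ has projective dimension at most $1$, the sequence
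\[
    \Ext^1_H(U,U)\to\Ext^1_H(U,M)\to\Ext^1_H(U,M/U)\to0
\]
is exact. Its first map is onto, so $\Ext^1_H(U,M/U)=0$. We have shown that $\Ext^1_H(X,Y)=0$ for some $(X,Y)\in R(\eta)\times R(v-\eta)$.

The algebra $H^{\mathrm{op}}$ is the GLS algebra for $C$, $D$ and the opposite orientation. The duality $(-)^*$ preserves local freeness, rank vectors and rigidity. So the same argument applies to $H^{\mathrm{op}}$, and dualizing back shows that $\Ext^1_H(Y,X)=0$ for some, possibly different, pair $(X,Y)\in R(\eta)\times R(v-\eta)$.

The two vanishing conditions say that $d_{X,Y}$, respectively $d_{Y,X}$, is onto. They define non-empty open subsets of a vector space, so some pair satisfies both. Now apply Lemma \ref{lem:sum}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The family is given by Proposition \ref{prop:pencil}. We show the existence of $(m,w)$ by induction on $\sum_iv_i$. If $R(v)$ contains a rigid module, for example if $v=0$, take $(m,w)=(0,v)$ and use Lemma \ref{lem:sum}(ii). Otherwise $\cZ(v)=\overline{\cZ(\eta)\oplus\cZ(v-\eta)}$ by Proposition \ref{prop:split}. By induction there is a pair $(m',w)$ for $v-\eta$, and then $(m'+1,w)$ is a pair for $v$.

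For uniqueness, let $\cS\subseteq\cZ(\eta)$ be the union of the orbits of the stable $V_\lambda$. This set is constructible, and dense by \eqref{eq:finite}. If $(m,w)$ and $W$ are as in the theorem, then $\cS^m\oplus\cO(W)$ is constructible and dense in $\cZ(v)$. By \eqref{eq:stable}, each of its points has exactly $m$ non-rigid indecomposable summands, counted with multiplicity. Any two dense constructible subsets of $\cZ(v)$ meet. So $m$ is unique by Krull-Schmidt, and so is $w=v-m\eta$.
\end{proof}

\subsection{Further properties of the family}\label{sec:complements}

This subsection is not needed for Theorem \ref{thm:main}. It completes the comparison with the family of \cite{Pfe23}.

\begin{proposition}\label{prop:tau}
Every stable $V\in R(\eta)$ satisfies $\Hom_H(V,H)=0$ and $\tau V\cong V$.
\end{proposition}

\begin{proof}
By stability, a non-zero map out of $V$ is injective as soon as its image $N$ satisfies $\partial(N)\leq0$.

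For a submodule $N\subseteq H$ we have $\Ext^1_H(N,V)=0$, because $V$ has injective dimension at most $1$. Hence $\partial(N)=-\dim\Hom_H(N,V)\leq0$. A non-zero map $V\to H$ would thus be injective and give $\Ext^1_H(V,V)=0$, contrary to \eqref{eq:stable}. So $\Hom_H(V,H)=0$, and \eqref{eq:ar} and \eqref{eq:defect} give
\[
    \dim\tau V=\dim\Ext^1_H(V,H)=-\chi(V,H)=\chi(H,V)=\dim V.
\]
Choose a stable $V'\not\cong V$ in $R(\eta)$. By \eqref{eq:ar} and \eqref{eq:stable} there is a non-zero map $V\to\tau V$, while $\Hom_H(V',\tau V)=0$. The image $N$ of this map therefore has $\partial(N)=-\dim\Ext^1_H(V',N)\leq0$. So the map is injective, hence bijective.
\end{proof}

By Proposition \ref{prop:pencil}, the stable members of the pencil form as many isomorphism classes as $\bP^1$ has points. Discard the other members and all repetitions, and reindex by the set $\bP^1$. The result consists of locally free stable bricks with rank vector $\eta$ which are pairwise $\Hom$- and $\Ext^1$-orthogonal and satisfy Proposition \ref{prop:tau}. It therefore has all seven properties listed in \cite[Section 1.5]{Pfe23}, and its orbits still have dense union in $\cZ(\eta)$.

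\end{document}
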